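\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage{float}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{ques}[theorem]{Question}

\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\bH}{\mathbb H}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\bs}{\mathbf s}
\newcommand{\bt}{\mathbf t}
\newcommand{\be}{\mathbf e}
\newcommand{\bk}{\mathbf k}
\newcommand{\ba}{\mathbf a}
\newcommand{\HFLh}{\widehat{HFL}}
\newcommand{\CFLh}{\widehat{CFL}}
\DeclareMathOperator{\rank}{rank}

\title[Sharp Bounds For $L$-space Links]{Sharp Bounds For Alexander Polynomials And Floer Homology Of $L$-space Links}
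\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We find the largest possible Alexander coefficient and the largest possible rank of $\HFLh$ in one Alexander grading for $L$-space links with $n\geq 2$ components. They are $2^{n-2}$ and $4^{n-1}$. In particular, Yajing Liu's bound on the coefficients is sharp for every $n$. Both values are attained by hyperbolic links with unknotted components and vanishing linking numbers, whose $H$-functions we compute. As an application, we obtain the optimal constant in a bound for the total rank in terms of the Thurston norm.
\end{abstract}

\maketitle

\section{Introduction}

In this article, we determine how large the Alexander polynomial and the link Floer homology of an $L$-space link can be in a single Alexander grading. For an $L$-space knot, P. Ozsv\'ath and Z. Szab\'o showed that $\widehat{HFK}$ has rank at most one in each Alexander grading, so all nonzero Alexander coefficients are $\pm1$ \cite{OSlens}. Links allow more, and the answer depends on the number of components. We work over $\F=\F_2$ and denote the lattice of Alexander gradings by $\bH$. The general estimate is due to Yajing Liu; see also N. Dawra \cite{Dawra}.

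\begin{proposition}\cite[Theorem 1.15]{YL}
\label{prop:YL}
Let $L$ be an $L$-space link with $n\geq2$ components. Every coefficient of $\Delta_L(t_1,\dots,t_n)$ has absolute value at most $2^{n-2}$, and $\rank HFL^-(L,\bs)\leq 2^{n-1}$ for all $\bs\in\bH$.
\end{proposition}

The bound for $HFL^-$ is attained by the unlink. The bound for the coefficients is attained by the Hopf link for $n=2$, and Yajing Liu gave an example attaining it for $n=3$. To our knowledge, its sharpness has remained open for $n\geq4$. The torus link $T(n,n)$, for instance, only reaches $\binom{n-2}{\lfloor n/2\rfloor-1}$.

For $\HFLh$, Beibei Liu proved that the rank in each Alexander grading is at most $4$ when $n=2$, and that $4$ occurs \cite[Corollary 1.4 and Example 3.8]{BL}. For general $n$, Proposition \ref{prop:YL} and a spectral sequence of E. Gorsky and J. Hom \cite[Proposition 3.8]{GH} give the bound $2\cdot4^{n-1}$. Our first result halves it and describes the case of equality. Let $H$ be the $H$-function of the link (see Section 2), and put
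\[
f(\bs)=2H(\bs)+s_1+\cdots+s_n .
\]

\begin{theorem}
\label{thm:bound}
For any $L$-space link $L$ with $n$ components and any $\bs\in\bH$,
\[
\rank\HFLh(L,\bs)\leq 4^{n-1}.
\]
Equality holds if and only if $f$ takes only two values on the box $\bs+\{-1,0,1\}^n$.
\end{theorem}

The proof does not require us to know the link Floer complex, which need not be a resolution of its homology once $n\geq3$ \cite{HSZ}.

In Section 4, we construct links which attain both bounds. Write $x_+=\max(x,0)$. For a link with vanishing linking numbers, let $h(\bs)=H(\bs)-\sum_i(-s_i)_+$.

\begin{theorem}
\label{thm:sharp}
Let $n\geq2$ and let $\bk=(k_1,\dots,k_{n-1})$ be positive integers. There is a hyperbolic alternating $L$-space link $L_{\bk}$ with $n$ unknotted components and vanishing linking numbers such that
\begin{equation}
\label{eq:h}
h(\bs)=\left\lceil \frac12\Big(\sum_{i=1}^{n-1}(k_i-|s_i|)_+-|s_n|\Big)\right\rceil_+ .
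\end{equation}
Its Alexander polynomial has a coefficient $\pm2^{n-2}$, and $\rank\HFLh(L_{\bk},\mathbf 0)=4^{n-1}$. Hence the bounds in Proposition \ref{prop:YL} and Theorem \ref{thm:bound} are sharp for every $n$.
\end{theorem}

For $n=2$ these are two-bridge links, studied in \cite{YL,BL4}. We prove the $L$-space property by deletion and contraction, as I. Agol does for chainmail links \cite{Agol}, but we allow one component to have a half twist. The half twist is what makes the linking numbers cancel.

\begin{remark}
E. Gorsky, T. Lidman, B. Liu and A. Moore showed that a Brunnian $L$-space link with at least four components is an unlink \cite[Theorem 1.6]{GLLM}. By Theorem \ref{thm:sharp}, there is no such limit on the number of components if we only require unknotted components and vanishing linking numbers.
\end{remark}

In Section 5, we turn to the total rank. Let $P(L)\subset\R^n$ be the convex hull of the support of $\HFLh(L)$, and let $N(L)$ be the number of points of $\bH$ in $P(L)$. If $L$ has no split unknotted component, these are determined by the Thurston norm \cite{OSnorm}. For a knot of genus $g$ we have $N=2g+1$, and the torus knots $T(2,2g+1)$ have the largest total rank possible for an $L$-space knot. The links $L_{\bk}$ play the same role asymptotically.

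\begin{corollary}
\label{cor:total}
Every $L$-space link with $n\geq2$ components satisfies
\[
\rank\HFLh(L)\leq4^{n-1}N(L).
\]
The constant $4^{n-1}$ cannot be lowered, even for hyperbolic links with unknotted components and vanishing linking numbers.
\end{corollary}

Our results settle the extreme values. They do not decide which intermediate values occur.

\begin{ques}
Is every integer between $0$ and $2^{n-2}$ the absolute value of an Alexander coefficient of some $L$-space link with $n$ components?
\end{ques}

\section{Link Floer Homology And The $H$-function}

\subsection{$L$-space links}

Let $L=L_1\cup\dots\cup L_n$ be an oriented link in $S^3$, and let
\[
\bH=\bigoplus_{i=1}^n\Big(\Z+\tfrac12 lk(L_i,L-L_i)\Big).
\]
We write $\be_i$ for the standard basis vectors and $\be_I=\sum_{i\in I}\be_i$. For a vector $\bs$, let $|\bs|=\sum_i s_i$ and $\|\bs\|=\sum_i|s_i|$. Two points of $\bH$ are \emph{neighbors} if they differ by some $\pm\be_i$.

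Choose an admissible Heegaard diagram for $L$ with two basepoints on each component. Its Floer complex is free over $\F[U_1,\dots,U_n]$ on finitely many generators $\mathbf x$, with Alexander gradings $A(\mathbf x)\in\bH$. Each $U_i$ has homological degree $-2$. The generalized Floer complex $A^-(\bs)$ is spanned by the elements $U_1^{j_1}\cdots U_n^{j_n}\mathbf x$ with $A_i(\mathbf x)-j_i\leq s_i$ for all $i$ \cite{OSlink,MO}. All the $U_i$ induce the same operator $U$ on $H_*(A^-(\bs))$, and this module is the sum of $\F[U]$ and a torsion module. The \emph{$H$-function} is defined by letting $-2H(\bs)$ be the highest degree of a non-torsion class \cite{GN,BG}.

\begin{definition}\cite{GN2}
A link is an \emph{$L$-space link} if every integral surgery on it with all coefficients sufficiently large is an $L$-space.
\end{definition}

Equivalently, $H_*(A^-(\bs))\cong\F[U]$ for every $\bs\in\bH$ \cite[Proposition 1.11]{YL}.

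It is convenient to collect these complexes into $C=\bigoplus_{\bs}A^-(\bs)$. Let $v_i\colon A^-(\bs)\to A^-(\bs+\be_i)$ be the inclusion, and let $u_i\colon A^-(\bs+\be_i)\to A^-(\bs)$ be multiplication by $U_i$. Then $C$ is a complex of free modules over
\[
R=\F[u_1,v_1,\dots,u_n,v_n],
\]
with basis the generators $\mathbf x\in A^-(A(\mathbf x))$. Setting all the $v_i$ to zero gives the complex which computes $HFL^-$. Setting all $2n$ variables to zero gives $\CFLh$.

The next lemma is a form of \cite[Lemma 2.2.3]{GN}.

\begin{lemma}
\label{lem:step}
Let $L$ be an $L$-space link and let $\bs,\bs'$ be neighbors. Then $f(\bs')=f(\bs)\pm1$. The variable which maps $A^-(\bs)$ to $A^-(\bs')$ induces an isomorphism on homology if the sign is $+$, and an injection with cokernel $\F$ if the sign is $-$.
\end{lemma}

\begin{proof}
Between the homology groups at $\bs$ and $\bs+\be_i$, the variables $u_i$ and $v_i$ induce homogeneous maps $\F[U]\to\F[U]$ whose composition is $U$. So one is an isomorphism and the other is multiplication by $U$. Since $v_i$ preserves degree, $H(\bs)-H(\bs+\be_i)$ is $0$ if $v_i$ is the isomorphism and $1$ otherwise. In these two cases $f(\bs+\be_i)-f(\bs)$ is $1$ and $-1$ respectively.
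\end{proof}

\subsection{Alexander polynomials}

Assume that $n\geq2$. Up to an overall sign, $\chi(HFL^-(L,\bs))$ is the coefficient of $\prod_i t_i^{s_i-1/2}$ in the symmetrized Alexander polynomial $\Delta_L$. Moreover, $\chi(\HFLh(L,\bs))$ is the coefficient of $\prod_i t_i^{s_i}$ in $\prod_i(t_i^{1/2}-t_i^{-1/2})\Delta_L$ \cite{OSlink}. Thus
\begin{equation}
\label{eq:chihat}
\chi(\HFLh(L,\bs))=\sum_{I\subseteq\{1,\dots,n\}}(-1)^{|I|}\chi(HFL^-(L,\bs+\be_I)).
\end{equation}
For an $L$-space link we also have
\begin{equation}
\label{eq:chi}
\chi(HFL^-(L,\bs))=\sum_{I}(-1)^{|I|-1}H(\bs-\be_I)=\frac12\sum_{I}(-1)^{|I|-1}f(\bs-\be_I).
\end{equation}
The first equality is proved in \cite{GN,BG}. The second holds because this alternating sum vanishes on linear functions when $n\geq2$.

\begin{lemma}
\label{lem:checker}
Let $L$ be an $L$-space link with $n\geq2$ components. Suppose that $f$ takes only two values on $\bs+\{-1,0,1\}^n$. Then
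\[
|\chi(HFL^-(L,\bs))|=2^{n-2}\quad\text{and}\quad|\chi(\HFLh(L,\bs))|=4^{n-1}.
\]
\end{lemma}

\begin{proof}
By Lemma \ref{lem:step}, on the box we have $f(\bt)=c-\frac{\epsilon}{2}(-1)^{|\bt-\bs|}$ for a constant $c$ and a sign $\epsilon$. Equation \eqref{eq:chi} gives $\chi(HFL^-(L,\bs+\be_I))=\epsilon(-1)^{|I|}2^{n-2}$ for every $I$. All $2^n$ terms of \eqref{eq:chihat} are then equal to $\epsilon\,2^{n-2}$.
\end{proof}

\subsection{Links with vanishing linking numbers}

Suppose that all linking numbers of $L$ vanish. Then $\bH=\Z^n$ and
\begin{equation}
\label{eq:fh}
f(\bs)=2h(\bs)+\|\bs\|.
\end{equation}
The function $h$ is nonnegative, and it does not increase when one coordinate moves away from $0$. For $|s_i|$ large it equals the $h$-function of $L-L_i$ \cite[Section 2.2]{GLLM}. Let $h_I(\bs)$ denote the $h$-function of the sublink $\bigcup_{i\in I}L_i$, evaluated at $(s_i)_{i\in I}$, with $h_\emptyset=0$. These facts imply
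\begin{equation}
\label{eq:sublink}
h(\bs)\geq h_I(\bs)\geq0.
\end{equation}
In the other direction we will use the following genus bound.

\begin{theorem}\cite[Theorem 1.1]{BL4}
\label{thm:genus}
If the components $L_i$ bound pairwise disjoint, smoothly embedded, oriented surfaces of genera $g_i$ in $B^4$, then
\[
h(\bs)\leq\sum_{i=1}^n\left\lceil\frac{g_i-|s_i|}{2}\right\rceil_+\quad\text{for all }\bs\in\Z^n.
\]
\end{theorem}

\section{The Rank Of $\HFLh$ For $L$-space Links}

\subsection{A spectral sequence converging to $\HFLh$}

Throughout this section, $L$ is an $L$-space link. As in \cite{GH,BL}, we express $\CFLh$ as an iterated cone. The order of the quotients matters for the estimate. We first set both variables of one component to zero, which leaves groups of rank at most one, as for knots \cite{OSlens}.

Let $D=C/(u_1,v_1)C$, and let $D(\bt)$ be its summand in Alexander grading $\bt$. Call $\bt$ a \emph{valley} if $f(\bt\pm\be_1)=f(\bt)+1$, and a \emph{peak} if $f(\bt\pm\be_1)=f(\bt)-1$.

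\begin{lemma}
\label{lem:D}
(a) $H_*(D(\bt))\cong\F$ if $\bt$ is a valley or a peak, and $H_*(D(\bt))=0$ otherwise.

(b) Let $j\neq1$. Suppose that $\bt$ and $\bt+\be_j$ are both valleys or both peaks. Then one of the maps
\[
v_j\colon D(\bt)\to D(\bt+\be_j),\qquad u_j\colon D(\bt+\be_j)\to D(\bt)
\]
is a quasi-isomorphism.
\end{lemma}

\begin{proof}
Let $B=C/v_1C$. Since $C$ is free over $R$, there are short exact sequences
\begin{gather*}
0\to A^-(\bt-\be_1)\xrightarrow{\,v_1\,}A^-(\bt)\to B(\bt)\to0,\\
0\to B(\bt+\be_1)\xrightarrow{\,u_1\,}B(\bt)\to D(\bt)\to0 .
\end{gather*}
By Lemma \ref{lem:step} and the first sequence, $H_*(B(\bt))=0$ if $f(\bt-\be_1)<f(\bt)$. Otherwise $H_*(B(\bt))\cong\F$, spanned by the image of the generator of $H_*(A^-(\bt))$.

If $\bt$ is a valley or a peak, exactly one of $H_*(B(\bt))$ and $H_*(B(\bt+\be_1))$ is nonzero. The second sequence then gives $H_*(D(\bt))\cong\F$. If $f$ increases along $\bt-\be_1,\bt,\bt+\be_1$, both groups vanish. If $f$ decreases along these points, both groups are $\F$. In that case $u_1$ takes the generator of $H_*(A^-(\bt+\be_1))$ to the generator of $H_*(A^-(\bt))$, by Lemma \ref{lem:step}. So it induces an isomorphism between the two groups, and $D(\bt)$ is again acyclic. This proves (a).

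In (b), the difference $f(\bt+\be_j+c\be_1)-f(\bt+c\be_1)$ is the same for $c=-1,0,1$. If it is $1$, then $v_j$ is a quasi-isomorphism on each of the three complexes $A^-(\bt+c\be_1)$. The five lemma, applied to the two sequences, shows that it is a quasi-isomorphism on $D(\bt)$. If the difference is $-1$, the same argument applies to $u_j$.
\end{proof}

\begin{proposition}
\label{prop:ss}
For any $\bs\in\bH$, there is a spectral sequence converging to $\HFLh(L,\bs)$ with
\[
E^1=\bigoplus_{I,J\subseteq\{2,\dots,n\}}H_*\big(D(\bs+\be_I-\be_J)\big).
\]
The component of $d_1$ from $(I,J)$ to $(I-\{j\},J)$ is induced by $u_j$, and the component from $(I,J)$ to $(I,J-\{j\})$ is induced by $v_j$.
\end{proposition}

\begin{proof}
The complex $D$ is free over $\F[u_2,v_2,\dots,u_n,v_n]$. Hence its Koszul complex with respect to these $2n-2$ variables is quasi-isomorphic to its quotient by them, which is $\CFLh$. In Alexander grading $\bs$, the Koszul complex is $\bigoplus_{I,J}D(\bs+\be_I-\be_J)$. Its differential is the sum of the differential of $D$ and the maps in the statement. The finite filtration by $|I|+|J|$ gives the spectral sequence.
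\end{proof}

\subsection{Proof of the rank bound}\mbox{}\\

\noindent
{\bf Proof of Theorem \ref{thm:bound}:}
For $n=1$ the theorem is Lemma \ref{lem:D}(a), so let $n\geq2$. The $E^1$-page in Proposition \ref{prop:ss} has $4^{n-1}$ summands, each of rank at most one. This proves the inequality. If $f$ takes only two values on the box, equality follows from Lemma \ref{lem:checker}.

Conversely, suppose that equality holds. Then every summand of $E^1$ is nonzero and $d_1=0$. So every point of the middle layer $S=\bs+\{0\}\times\{-1,0,1\}^{n-1}$ is a valley or a peak.

For neighbors $\bt,\bt+\be_j\in S$, both maps in Lemma \ref{lem:D}(b) occur as components of $d_1$. Indeed, the maps from height $s_j\pm1$ to height $s_j$ occur on summands where $j$ lies in exactly one of $I,J$. The maps from height $s_j$ to height $s_j\pm1$ occur on summands where $j$ lies in both. Since $d_1=0$, any two neighbors in $S$ consist of a valley $\bt$ and a peak $\bt'$. For such a pair,
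\[
f(\bt'+\be_1)-f(\bt+\be_1)=f(\bt')-f(\bt)-2 .
\]
Both differences of $f$ here are $\pm1$, so $f(\bt')=f(\bt)+1$. As $S$ is connected, there is a constant $c$ such that $f=c$ at all valleys of $S$ and $f=c+1$ at all peaks of $S$. By the definition of valleys and peaks, $f$ takes the same two values on $S\pm\be_1$.
\qed

\section{Extremal $L$-space Links}

\subsection{Chainmail links with a half twist}

Let $\Sigma\subset S^3$ be the projection sphere. Choose disjoint disks $D_1,\dots,D_r,D_+,D_-$ in $\Sigma$, where $r\geq0$. We call them the \emph{flat disks}. Join $D_+$ to $D_-$ by a band with one half twist, so that the boundary of the resulting disk $D_{r+1}$ has a single crossing, which is positive. The curves $\partial D_1,\dots,\partial D_{r+1}$ form an unlink. An orientation of $D_{r+1}$ agrees with that of $\Sigma$ on one of $D_\pm$ and disagrees on the other.

Let $\Gamma$ be a finite set of disjoint arcs in $\Sigma$. We require that they miss the band, that their endpoints lie on the boundaries of flat disks, and that their interiors miss these disks. For $\gamma\in\Gamma$, take a thin disk perpendicular to $\Sigma$ which contains $\gamma$ in its interior. It meets the unlink only at the two endpoints of $\gamma$. Let $C_\gamma$ be its boundary. Surgery on $C_\gamma$ with coefficient $-1$ inserts a right-handed full twist in the two strands. We denote by $L(\Gamma)$ the link obtained from the unlink by performing all these twists.

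For $\ba\in\Z^{r+1}$, let $Y(\Gamma,\ba)$ be the result of surgery with coefficient $a_j$ on each $\partial D_j$ and coefficient $-1$ on each $C_\gamma$. Let $b_\gamma$ be the column vector of linking numbers of $C_\gamma$ with the curves $\partial D_j$. Blowing down the $C_\gamma$ shows that $Y(\Gamma,\ba)$ is the surgery on $L(\Gamma)$ with framing matrix
\begin{equation}
\label{eq:Lambda}
\Lambda(\Gamma,\ba)=\operatorname{diag}(\ba)+\sum_{\gamma\in\Gamma}b_\gamma b_\gamma^T .
\end{equation}

\begin{proposition}
\label{prop:Lspace}
If all $a_j\geq1$, then $Y(\Gamma,\ba)$ is an $L$-space. Hence $L(\Gamma)$ is an $L$-space link.
\end{proposition}

\begin{proof}
We use the following criterion \cite[Proposition 2.1]{OSlens}. If three Dehn fillings $Y,Y',Y''$ of a manifold have slopes at pairwise distance one, $Y'$ and $Y''$ are $L$-spaces, and $|H_1(Y)|=|H_1(Y')|+|H_1(Y'')|$, then $Y$ is an $L$-space. We argue by induction on the number of arcs.

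\textbf{Case 1:} Some arc $\gamma$ joins a disk $D_j$ with $j\leq r$ to a different flat disk. That flat disk is $D_l$, or part of $D_l$, for some $l\neq j$. Let $Y'$ and $Y''$ be obtained by changing the coefficient of $C_\gamma$ to $\infty$ and $0$. Then $Y'=Y(\Gamma-\gamma,\ba)$ is an $L$-space by induction.

In the diagram of $Y''$, slide $\partial D_l$ over $\partial D_j$ along a flat band following $\gamma$. This turns $C_\gamma$ into a $0$-framed meridian of $\partial D_j$, and we can delete both of these curves. The effect is to remove $\gamma$ and to merge the two flat disks along it. The merged component has coefficient $a_j+a_l$. So $Y''$ is a manifold of the same kind with fewer arcs, and it is an $L$-space by induction.

The matrix $\Lambda'=\Lambda(\Gamma-\gamma,\ba)$ is positive definite. Therefore
\[
|H_1(Y')|=\det\Lambda',\qquad
|H_1(Y'')|=\left|\det\begin{pmatrix}\Lambda'&b_\gamma\\ b_\gamma^T&0\end{pmatrix}\right|=b_\gamma^T\operatorname{adj}(\Lambda')\,b_\gamma .
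\]
The sum of these numbers is $\det(\Lambda'+b_\gamma b_\gamma^T)=|H_1(Y(\Gamma,\ba))|$, so the criterion applies.

\textbf{Case 2:} Every arc either has both ends on the same flat disk or joins $D_+$ to $D_-$. This includes the case $\Gamma=\emptyset$.

If $\gamma$ has both ends on one flat disk, close it up by a chord in that disk. The sphere perpendicular to $\Sigma$ along this closed curve contains $C_\gamma$. It meets the other curves of the surgery diagram only at the endpoints of $\gamma$, and these lie on one side of $C_\gamma$. So $C_\gamma$ is a split unknot with coefficient $-1$, and we can discard it.

Suppose that $q$ arcs remain. They cross the annulus $\Sigma-(D_+\cup D_-)$, whose two boundary circles are oriented coherently by $\partial D_{r+1}$. The twists therefore turn $\partial D_{r+1}$ into the positive torus knot $T(2,2q+1)$, with coefficient $a_{r+1}+4q\geq4q+1$. Surgery on this knot with coefficient $4q+1$ is a lens space or $S^3$ \cite{Moser}. By the criterion, all larger integral surgeries are $L$-spaces. The other components are split unknots with positive coefficients. So $Y(\Gamma,\ba)$ is a connected sum of $L$-spaces.

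Finally, by \eqref{eq:Lambda}, every sufficiently large integral framing of $L(\Gamma)$ comes from some $\ba$ with all $a_j\geq1$.
\end{proof}

\begin{definition}
Let $r=n-1$, and place $D_1,\dots,D_{n-1}$ in a column between $D_+$ and $D_-$, with the band below them. Let $\Gamma$ consist of $k_i$ parallel arcs from $D_i$ to $D_+$ and $k_i$ parallel arcs from $D_i$ to $D_-$, for each $i$ (see Figure \ref{fig}). We put $L_{\bk}=L(\Gamma)$ and $\kappa=k_1+\dots+k_{n-1}$. The component $L_i$ is the one coming from $\partial D_i$.
\end{definition}

\begin{figure}[H]
\centering
\begin{tikzpicture}[scale=0.85]
\draw[thick,dashed] (-2.5,1.5)--(2.5,1.5);
\draw[thick,dashed] (-2.5,0.2)--(2.5,0.2);
\draw[thick,dashed] (-2.5,-0.2)--(2.5,-0.2);
\fill[gray!20] (-4,-2.2) rectangle (-2.5,2.2);
\fill[gray!20] (2.5,-2.2) rectangle (4,2.2);
\fill[gray!20] (-2.5,-1.0)--(0,-1.45)--(-2.5,-1.9)--cycle;
\fill[gray!20] (2.5,-1.0)--(0,-1.45)--(2.5,-1.9)--cycle;
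\draw[thick] (-0.45,-1.369)--(-2.5,-1.0)--(-2.5,2.2)--(-4,2.2)--(-4,-2.2)--(-2.5,-2.2)--(-2.5,-1.9)--(2.5,-1.0)--(2.5,2.2)--(4,2.2)--(4,-2.2)--(2.5,-2.2)--(2.5,-1.9)--(0.45,-1.531);
\filldraw[fill=gray!20,thick] (0,1.5) circle (0.55);
\filldraw[fill=gray!20,thick] (0,0) circle (0.55);
\node at (0,1.5) {$D_1$};
\node at (0,0) {$D_2$};
\node at (-3.25,0) {$D_+$};
\node at (3.25,0) {$D_-$};
\end{tikzpicture}
\caption{The link $L_{(1,2)}$ is obtained by inserting a right-handed full twist at each dashed arc.}
\label{fig}
\end{figure}

Deleting a component $L_i$ with $i<n$ gives the link of the same family with $k_i$ omitted, or the unknot if $n=2$. Deleting $L_n$ gives an unlink.

\begin{lemma}
\label{lem:diagram}
The link $L_{\bk}$ is alternating and hyperbolic. Its components are unknotted and its linking numbers vanish. The group $\HFLh(L_{\bk},\bs)$ is supported in homological degree $|\bs|-\kappa$.
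\end{lemma}

\begin{proof}
No component has more than one self-crossing, so all are unknotted. Each bundle of $k_i$ arcs gives a twist region with $2k_i$ crossings. Since $D_+$ and $D_-$ are oppositely oriented, the strands are parallel in one of the two regions at $D_i$ and antiparallel in the other. So one region has $2k_i$ positive crossings and the other has $2k_i$ negative crossings. Thus all linking numbers vanish. Counting the band, the diagram has $c_+=2\kappa+1$ positive crossings.

The $A$-smoothing of a right-handed twist region runs along the strands. The $A$-smoothing of the positive crossing in the band cuts the band. So the all-$A$ state consists of the boundaries of the $n+1$ flat disks. These disks are the black regions of a checkerboard coloring, and hence the diagram is alternating. Its black graph is $2$-connected and has no loops, so the diagram is connected, reduced and prime. By W. Menasco \cite{Men}, the link is non-split and prime, and it is hyperbolic unless it is a $(2,m)$ torus link. The latter is excluded by the linking numbers.

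The signature of a reduced connected alternating diagram is $\sigma=s_A-c_+-1$, where $s_A$ counts the circles of the all-$A$ state \cite{Tra}. Here the right-handed trefoil has $\sigma=-2$. For our diagram this gives $\sigma=n-1-2\kappa$. For a link with a connected alternating diagram, $\HFLh(L,\bs)$ is supported in degree $|\bs|+(\sigma-n+1)/2$ \cite[Theorem 1.3]{OSlink}. This degree is $|\bs|-\kappa$.
\end{proof}

\subsection{The $H$-function of $L_{\bk}$}

We bound $h$ from below by using the homological grading, and from above by using surfaces in $B^4$.

\begin{lemma}
\label{lem:lower}
For the link $L_{\bk}$, we have $f(\bs)\geq\kappa$ for all $\bs\in\Z^n$.
\end{lemma}

\begin{proof}
Give an element of homological degree $d$ in $A^-(\bs)$ the weight $d-|\bs|$. Each of $u_i$ and $v_i$ lowers the weight by one. Filter $C$ by the powers of the ideal generated by these variables. This filtration is finite in each pair of gradings $(d,\bs)$. The associated graded complex has homology $\HFLh(L_{\bk})\otimes R$, which has weights at most $-\kappa$ by Lemma \ref{lem:diagram}. So all weights in $H_*(C)$ are at most $-\kappa$. The generator of $H_*(A^-(\bs))$ has weight $-f(\bs)$, and the lemma follows.
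\end{proof}

\begin{lemma}
\label{lem:surfaces}
Let $0\leq g_i\leq k_i$ for $i<n$, and let $g_n=\sum_{i<n}(k_i-g_i)$. Then the components of $L_{\bk}$ bound disjoint, smoothly embedded, oriented surfaces of genera $g_1,\dots,g_n$ in $B^4$.
\end{lemma}

\begin{proof}
Changing $k_i$ crossings in each of the two twist regions at $D_i$, for every $i$, produces the unlink. None of these is a self-crossing. So the components bound embedded disks $F_1,\dots,F_n$ in $B^4$. For $i<n$, the disk $F_i$ meets $F_n$ in $k_i$ positive and $k_i$ negative points, and there are no other intersections.

Group these points into $k_i$ pairs of opposite sign. We can remove a pair by adding a tube to $F_i$ along an arc in $F_n$, or by adding a tube to $F_n$ along an arc in $F_i$. In each disk the arcs can be chosen disjoint from one another and from the other intersection points. Use the first option for $g_i$ pairs and the second for the remaining $k_i-g_i$.
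\end{proof}

\noindent
{\bf Proof of Theorem \ref{thm:sharp}:}
By Proposition \ref{prop:Lspace} and Lemma \ref{lem:diagram}, $L_{\bk}$ is a hyperbolic alternating $L$-space link with unknotted components and vanishing linking numbers. Fix $\bs\in\Z^n$ and put $g=\sum_{i<n}(k_i-|s_i|)_+$.

Apply Lemma \ref{lem:surfaces} with $g_i=\min(|s_i|,k_i)$ for $i<n$, so that $g_n=g$. In Theorem \ref{thm:genus} only the last summand can be nonzero. Hence $h(\bs)\leq\lceil(g-|s_n|)/2\rceil_+$.

For the opposite inequality, let $I=\{i<n:|s_i|<k_i\}$. If $I$ is empty then $g=0$, and we only need $h\geq0$. Otherwise apply Lemma \ref{lem:lower} and \eqref{eq:fh} to the sublink indexed by $I\cup\{n\}$. Together with \eqref{eq:sublink}, this gives
\[
2h(\bs)\geq2h_{I\cup\{n\}}(\bs)\geq\sum_{i\in I}k_i-\sum_{i\in I}|s_i|-|s_n|=g-|s_n| .
\]
Since $h(\bs)$ is a nonnegative integer, \eqref{eq:h} follows.

Now consider the region
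\begin{equation}
\label{eq:Omega}
\Omega=\{\bs\in\Z^n:\ |s_i|\leq k_i\text{ for }i<n,\quad\|\bs\|\leq\kappa+1\}.
\end{equation}
On $\Omega$, formula \eqref{eq:h} reads $h(\bs)=\lceil(\kappa-\|\bs\|)/2\rceil$. By \eqref{eq:fh}, the function $f$ takes only the values $\kappa$ and $\kappa+1$ there. Since all $k_i\geq1$ and $\kappa+1\geq n$, the region $\Omega$ contains $\{-1,0,1\}^n$. By Lemma \ref{lem:checker}, the coefficient of $(t_1\cdots t_n)^{-1/2}$ in the Alexander polynomial is $\pm2^{n-2}$. By Theorem \ref{thm:bound}, $\HFLh(L_{\bk},\mathbf0)$ has rank $4^{n-1}$.
\qed

\section{Application To The Thurston Norm}

Identify $H^1(S^3-L;\R)$ with $\R^n$ by evaluating on the meridians, and let $x$ denote the Thurston norm. The polytope $P(L)$ is symmetric about the origin, and it is related to $x$ as follows.

\begin{theorem}\cite[Theorem 1.1]{OSnorm}
\label{thm:norm}
If $L$ has no split unknotted component, then
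\[
x(\phi)+\|\phi\|=2\max_{\bs\in P(L)}\langle\bs,\phi\rangle\quad\text{for all }\phi\in\R^n .
\]
\end{theorem}

\begin{proposition}
\label{prop:polytope}
Let $Q=\{\bs\in\R^n:\ |s_i|\leq k_i-1\text{ for }i<n,\ \|\bs\|\leq\kappa-1\}$. Then $P(L_{\bk})=Q+[-1,1]^n$, and the Thurston norm of $L_{\bk}$ is
\[
x(\phi)=(2\kappa-1)|\phi_n|+\sum_{i<n}\Big(|\phi_i|+2(k_i-1)\big(|\phi_i|-|\phi_n|\big)_+\Big).
\]
\end{proposition}

\begin{proof}
Following \cite{GLLM}, consider $h'(\bs)=\sum_{I\subseteq\{1,\dots,n\}}(-1)^{n-|I|}h_I(\bs)$. The terms with $n\notin I$ vanish, and the others are given by \eqref{eq:h}. If $|s_i|\geq k_i$ for some $i<n$, the terms for $I$ and $I\cup\{i\}$ cancel, so $h'(\bs)=0$. Suppose that $|s_i|<k_i$ for all $i<n$. If $\|\bs\|\geq\kappa$, every term vanishes. If $\|\bs\|=\kappa-1$, the only nonzero term is $h(\bs)=1$.

So $h'$ is supported in $Q$. Every vertex of $Q$ has $s_i\in\{0,\pm(k_i-1)\}$ for $i<n$ and $\|\bs\|=\kappa-1$. Hence $Q$ is the Newton polytope of $\Delta'=\sum_{\bs}h'(\bs)\,t_1^{s_1}\cdots t_n^{s_n}$.

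The difference $H-h'$ is a sum of functions, each independent of at least one variable. So we may replace $H$ by $h'$ in \eqref{eq:chi}, and we get
\begin{equation}
\label{eq:Delta}
\Delta_{L_{\bk}}=\pm\prod_{i=1}^n(t_i^{1/2}-t_i^{-1/2})\cdot\Delta' .
\end{equation}
By Lemma \ref{lem:diagram}, the ranks of $\HFLh(L_{\bk})$ are the absolute values of the coefficients of $\prod_i(t_i-2+t_i^{-1})\cdot\Delta'$. The Newton polytope of this product is $Q+[-1,1]^n$. Finally,
\[
\max_{\bs\in Q}\langle\bs,\phi\rangle=(\kappa-1)|\phi_n|+\sum_{i<n}(k_i-1)\big(|\phi_i|-|\phi_n|\big)_+ ,
\]
and Theorem \ref{thm:norm} gives the formula for $x$.
\end{proof}

\noindent
{\bf Proof of Corollary \ref{cor:total}:}
The inequality follows by summing Theorem \ref{thm:bound} over the lattice points of $P(L)$. For the second statement, take $\bk=(k,\dots,k)$ and let $k\to\infty$. Let $V>0$ be the volume of
\[
\{\bs\in\R^n:\ |s_i|\leq1\text{ for }i<n,\quad\|\bs\|\leq n-1\}.
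\]
By Proposition \ref{prop:polytope}, $N(L_{\bk})=Vk^n+O(k^{n-1})$. If $|s_i|\leq k-1$ for $i<n$ and $\|\bs\|\leq\kappa+1-n$, then the box $\bs+\{-1,0,1\}^n$ lies in the region $\Omega$ of \eqref{eq:Omega}. So $\HFLh(L_{\bk},\bs)$ has rank $4^{n-1}$. The number of such lattice points is also $Vk^n+O(k^{n-1})$. Hence $\rank\HFLh(L_{\bk})/N(L_{\bk})$ tends to $4^{n-1}$.
\qed

\begin{example}
The link $L_{(1,1,1)}$ has four components and $13$ crossings. Here $h'$ is supported on the $s_4$-axis, where
\[
h'(0,0,0,s)=\sum_{j=0}^3(-1)^{3-j}\binom3j\left\lceil\frac{j-|s|}{2}\right\rceil_+ .
\]
So $\Delta'=t_4^2-2t_4+2-2t_4^{-1}+t_4^{-2}$. By \eqref{eq:Delta}, up to a unit the Alexander polynomial is
\[
(t_1-1)(t_2-1)(t_3-1)\big(t_4^5-3t_4^4+4t_4^3-4t_4^2+3t_4-1\big).
\]
Its largest coefficient is $4=2^{4-2}$. The ranks of $\HFLh$ at the points $(0,0,0,s)$ with $-3\leq s\leq3$ are
\[
8,\ 32,\ 56,\ 64,\ 56,\ 32,\ 8,
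\]
and the middle one is $4^{4-1}$. The Thurston norm is $|\phi_1|+|\phi_2|+|\phi_3|+5|\phi_4|$.
\end{example}

\end{document}
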